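\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Pf}{\operatorname*{Pf}}
\newcommand{\co}[1]{\operatorname{coef}_{#1}}

\begin{document}

\title[Refining the Bender-Knuth formula]{Refining the Bender-Knuth formula at arbitrary sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer refined the Bender-Knuth (ex-)Conjecture by prescribing the top entry of the associated Gelfand-Tsetlin pattern, and later also the number of odd rows. We prescribe any number $m$ of occupied sites, anywhere in the pattern, and still keep track of the odd rows. The generating function is a Pfaffian of order $2m$ with explicit entries. We deduce formulas for the strict plane partitions with $k$ parts equal to an arbitrary $i$, and for the patterns with an arbitrary fixed row. Furthermore we show that Fischer's product formula admits an additional free parameter. Finally we determine the local limit of a random boxed symmetric plane partition along its axis of symmetry.
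\end{abstract}

\maketitle

\section{Introduction}

\subsection{A simple example}
Let $Z_c(z,w)$ be the sum of the Schur functions $s_\lambda(z,w)$ with $\lambda_1\le c$, and let $Z_c(z)=1+z+\dots+z^c$. Adding a column of length two to $\lambda$ multiplies $s_\lambda(z,w)$ by $zw$. Hence only the shapes with $\lambda_2=0$ or $\lambda_1=c$ survive in $Z_c(z,w)-zwZ_{c-2}(z,w)$. There is one such shape in each degree up to $2c$, and its Schur function is the sum of all monomials $z^aw^b$ of this degree with $a,b\le c$. Therefore
$$
Z_c(z,w)-zw\,Z_{c-2}(z,w)=Z_c(z)Z_c(w).
$$
So a generating function with two marked parts is determined by generating functions with one marked part, provided that we allow $c$ to vary. We will see that this remains true for any number of parts and for all local statistics.

\subsection{The method} The proof of our main result has three steps.
\begin{enumerate}
\item {\bf Reduction to pairs.} Each local condition is encoded by two operators on an exterior algebra. Wick's formula gives a Pfaffian whose entries involve only two operators.
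\item {\bf Reduction to single variables.} Two bilinear identities, one of which generalizes the example, express the entries by generating functions in which a single variable has been added or removed.
\item {\bf Evaluation.} These generating functions are computed from the refinements of Fischer and of Krattenthaler.
\end{enumerate}

\subsection{A refinement at arbitrary sites}
A \emph{strict plane partition} $\pi$ is a filling of a Ferrers diagram with positive integers that decrease weakly along rows and strictly along columns. We write $|\pi|$ for the sum of its parts and $\odd(\pi)$ for the number of its rows of odd length. Let $\SP(n,c)$ be the set of those with parts in $\{1,\dots,n\}$ and at most $c$ columns. Put $[a]=(1-q^a)/(1-q)$ and $[a]_n=[a][a+1]\cdots[a+n-1]$. Bender and Knuth \cite{bk} conjectured that
$$
\sum_{\pi\in\SP(n,c)}q^{|\pi|}=B_n(c):=\prod_{i=1}^n\frac{[c+i]_i}{[i]_i};
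$$
see \cite{andrews,gordon,macdonald} for proofs. Fischer \cite[Theorem 1]{f1} showed that the $\pi$ with $k$ parts equal to $n$ contribute
\begin{equation}\label{fischer}
B_{n-1}(c)\,\frac{q^{kn}[k+1]_{n-1}[c-k+1]_{n-1}}{[1]_{n-1}[c+1]_{n-1}}.
\end{equation}
Krattenthaler \cite{kratt} had prescribed $\odd(\pi)$ instead. For even $c$ his result reads
\begin{equation}\label{kratt}
\sum_{\pi\in\SP(n,c)}t^{\odd(\pi)}q^{|\pi|}=\varepsilon_cK_c(t),
\end{equation}
where
$$
\varepsilon_c=\frac{B_n(c+1)}{\prod_{j=1}^n(1+q^j)},\qquad
K_c(t)=\sum_{p=0}^n t^pq^{\binom{p+1}2}\frac{[n-p+1]_p\,[c]_p}{[1]_p\,[c+n+1]_p}.
$$
In \cite{f2} Fischer prescribed both statistics at once. As far as we know, this is the finest explicit $q$-enumeration of $\SP(n,c)$ so far. For refinements by odd rows or odd columns at the level of symmetric functions see \cite{hkko}.

For $0\le r<n$ let $\lambda^{(r)}$ be the shape formed by the parts of $\pi$ greater than $r$. These shapes are the rows of the Gelfand-Tsetlin pattern of $\pi$. A \emph{site} is a pair of integers $(r,l)$ with $0\le r<n$ and $0\le l<c+n-r$. We say that $\pi$ \emph{occupies} $(r,l)$ if
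$$
l=\lambda^{(r)}_i+n-r-i\quad\text{for some } i\in\{1,\dots,n-r\}.
$$
The occupied sites determine $\pi$, and $\pi$ has $k$ parts equal to $n$ exactly if it occupies $(n-1,k)$. They are the horizontal lozenges in a tiling of a half hexagon whose side $r=0$ is a free boundary. Such tilings are the same as symmetric plane partitions in an $n\times n\times c$ box.

For a list $Y$ of variables set
$$
Z_c(Y)=\sum_{\lambda_1\le c}t^{\odd(\lambda)}s_\lambda(Y),
$$
so that $Z_0=1$. Let $X=(x_1,\dots,x_n)$ with $x_j=q^j$, and let $X_j$ be $X$ without $x_j$. Finally put
$$
d_{r,j}=\prod_{p>r,\ p\ne j}(x_j-x_p),\qquad
F_c(z)=\sum_{k=0}^c\frac{[k+1]_n[c-k+1]_n}{[1]_n[c+1]_n}\,z^k.
$$

\begin{theo}\label{main}
Let $c\ge2$ and let $(r_1,l_1),\dots,(r_m,l_m)$ be distinct sites with $r_1\le\dots\le r_m$. The sum of $t^{\odd(\pi)}q^{|\pi|}$ over all $\pi\in\SP(n,c)$ that occupy these sites is
\begin{equation}\label{pf}
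Z_c(X)\Pf_{1\le u<v\le 2m}\Big(H_{u,v}+\frac1{Z_c(X)^2}\sum_{s\ge1}\big(a_u(s)b_v(s)-b_u(s)a_v(s)\big)\Big).
\end{equation}
Here $H_{2i,2j-1}=h_{l_i+r_i-l_j-r_j}(x_{r_i+1},\dots,x_{r_j})$ for $i<j$, all other $H_{u,v}$ are zero, and
\begin{align*}
a_{2i-1}(s)&=\co{z^{l_i+s}}Z_c(X,z)\prod_{j>r_i}(z-x_j),&
a_{2i}(s)&=\sum_{j>r_i}\frac{x_j^{l_i+s}Z_{c+2}(X_j)}{d_{r_i,j}},\\
b_{2i-1}(s)&=\co{z^{l_i+s}}zZ_{c-2}(X,z)\prod_{j>r_i}(z-x_j),&
b_{2i}(s)&=\sum_{j>r_i}\frac{x_j^{l_i+s-1}Z_c(X_j)}{d_{r_i,j}}.
\end{align*}
For odd $c\ge1$ we have $Z_c(X)=\varepsilon_{c-1}\prod_{j=1}^n(1+tq^j)$ and
\begin{equation}\label{oddc}
Z_c(X,z)=Z_c(X)\frac{1+tz}{1+z}F_c(z),\qquad
Z_c(X_j)=Z_c(X)\frac{K_{c-1}(-q^j)}{1+tq^j}.
\end{equation}
For even $c\ge2$ we have $Z_c(X)=\varepsilon_cK_c(t)$ and
\begin{align}
Z_c(X,z)&=\frac{\varepsilon_c^2K_c(t)F_{c+1}(z)+tz\,\varepsilon_{c-2}\varepsilon_{c+2}K_{c+2}(t)F_{c-1}(z)}{\varepsilon_c\,(1+z)},\label{even1}\\
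Z_c(X_j)&=\varepsilon_c\,\frac{tK_{c-2}(-q^j)K_c(t)+q^jK_{c-2}(t)K_c(-q^j)}{(t+q^j)(1+tq^j)}.\label{even2}
\end{align}
\end{theo}

The sum over $s$ is finite unless $u$ and $v$ are both even, in which case it is a finite combination of geometric series. The order of the Pfaffian does not depend on $n$ or $c$. Formula \eqref{pf} also holds for indeterminates $x_j$, if each part $j$ is given the weight $x_j$. The problems of \cite{f1} and \cite{f2} are the case of the single site $(n-1,k)$. We use \eqref{fischer} and \eqref{kratt} in the proof, but not the result of \cite{f2}.

Some Pfaffian formula is to be expected from the general theorem of Borodin and Rains \cite{br}. That theorem involves the inverse of a matrix whose size grows with the problem, and our contribution is to make the entries explicit. This was done before in two special situations. Nagao and Forrester \cite{nf} treated $q=t=1$ with all sites in the row $r=0$. Betea, Bouttier, Nejjar and Vuleti\'c \cite{bbnv} treated the case without a bound $c$. The operator formalism in Step~1 is standard, see \cite{okounkov,bbnv}.

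\subsection{Outlook and outline of the paper}
Sections~\ref{wedge}, \ref{bil} and \ref{entries} contain the proof of Theorem~\ref{main}. In Section~\ref{special} we prescribe the number of parts equal to an arbitrary $i$, or an arbitrary row of the pattern. In Section~\ref{racah} we add a free parameter to \eqref{fischer} without losing the product form (Theorem~\ref{kappa}). In Section~\ref{limit} we compute the local limit at the free boundary when $n$ and $c$ grow proportionally (Theorem~\ref{local}). Scaling limits in which $n$ and $c$ grow together were left open in \cite{nf}.

We have not combined the parameter of Theorem~\ref{kappa} with arbitrary sites, and Theorem~\ref{local} is proved only for $q=t=1$. The bijection with alternating sign matrices asked for in \cite[Section 7]{f1} is not addressed here.

Throughout, $h_k$ is the complete homogeneous symmetric function and $\Delta(z_1,\dots,z_p)=\prod_{i<j}(z_i-z_j)$. Rational functions of $z$ and $w$ are expanded in decreasing powers unless stated otherwise.

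\section{From strict plane partitions to exterior products}\label{wedge}

In this section the $x_j$ and $t$ are arbitrary, subject to $Z_c(X)\ne0$. Let $N=n+c$, and consider the exterior algebra of a vector space with basis $e_0,\dots,e_{N-1}$. In degree $p$ it has the basis
$$
e_\mu=e_{\mu_1+p-1}\wedge e_{\mu_2+p-2}\wedge\dots\wedge e_{\mu_p},\qquad N-p\ge\mu_1\ge\dots\ge\mu_p\ge0.
$$
Define a linear form by $\Omega(e_\mu)=t^{\odd(\mu)}$, and put $e(z)=\sum_kz^ke_k$. The bialternant formula for Schur functions gives
\begin{equation}\label{omega}
\Omega\big(e(z_1)\wedge\dots\wedge e(z_p)\big)=\Delta(z_1,\dots,z_p)\,Z_{N-p}(z_1,\dots,z_p).
\end{equation}

Let $T_je_k=\sum_{l\ge k}x_j^{l-k}e_l$ and $U_r=T_1\cdots T_r$. By the Jacobi-Trudi identity in one variable, $T_j$ maps $e_\mu$ to $\sum x_j^{|\lambda/\mu|}e_\lambda$, the sum being over horizontal strips $\lambda/\mu$. Thus in degree $n$ we have
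$$
\mathbf v:=U_ne_\emptyset=\sum_{\lambda_1\le c}s_\lambda(X)e_\lambda,\qquad
\Delta(X)\,\mathbf v=e(x_1)\wedge\dots\wedge e(x_n).
$$
For an operator $\gamma$ we write $\langle\gamma\rangle=\Omega(\gamma\mathbf v)/Z_c(X)$.

Let $e_k^*$ be the dual basis. We denote by $\psi_{r,l}$ the left exterior multiplication by $U_re_{l+r}$, and by $\psi^*_{r,l}$ the contraction with $e_{l+r}^*U_r^{-1}$. If $\psi(z)$ is the multiplication by $e(z)$, then
\begin{equation}\label{ops}
\psi_{r,l}=\co{z^l}\frac{\psi(z)}{\prod_{j\le r}(z-x_j)},\qquad
\psi^*_{r,l}\,e(z)=z^l\prod_{j\le r}(z-x_j).
\end{equation}
Consequently
\begin{equation}\label{anti}
\psi^*_{r,l}\psi_{r',l'}+\psi_{r',l'}\psi^*_{r,l}=\co{z^{l'}}\frac{z^l\prod_{j\le r}(z-x_j)}{\prod_{j\le r'}(z-x_j)}.
\end{equation}

\begin{lem}\label{expect}
The generating function in Theorem~\ref{main} is equal to
$$
Z_c(X)\,\langle\psi_{r_1,l_1}\psi^*_{r_1,l_1}\cdots\psi_{r_m,l_m}\psi^*_{r_m,l_m}\rangle.
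$$
\end{lem}

{\it Proof.} The terms in the expansion of $T_1\cdots T_ne_\emptyset$ correspond to the $\pi\in\SP(n,c)$, and $e_{\lambda^{(r)}}$ is the basis element reached after applying $T_{r+1}\cdots T_n$. The site $(r,l)$ is occupied exactly if $e_{l+r}$ is a factor of $e_{\lambda^{(r)}}$. Now $U_r^{-1}\psi_{r,l}\psi^*_{r,l}U_r$ is the projection onto the basis elements with this factor. \qed

\begin{lem}[Wick's formula]\label{wick}
If each of $\gamma_1,\dots,\gamma_{2m}$ is the sum of a multiplication by a vector and a contraction, then $\langle\gamma_1\cdots\gamma_{2m}\rangle=\Pf_{u<v}\langle\gamma_u\gamma_v\rangle$.
\end{lem}

{\it Proof.} If $n$ is odd, we adjoin a new lowest basis vector and append it to $\mathbf v$ as a last factor. This adds a zero part to every partition and changes none of the brackets. So let $n$ be even.

For $k>l$ we have $\Omega(e_k\wedge e_l)=t^{(k+1)\bmod2}\,t^{l\bmod2}$. The identity $\Pf_{i<j}(y_iz_j)=y_1z_2y_3z_4\cdots$ therefore shows that
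$$
\Omega(f_1\wedge\dots\wedge f_{2p})=\Pf_{i<j}\Omega(f_i\wedge f_j)
$$
for basis vectors, and hence for all vectors. Let $L_f$ be the multiplication by $f$ minus the contraction with $\Omega(f\wedge\cdot)$. Expanding the Pfaffian along its first row, we see that $\Omega L_f$ vanishes in odd degrees.

The element $\mathbf v$ is a product of $n$ vectors; let $V$ be their span. It is annihilated by the multiplications by elements of $V$ and by the contractions with forms vanishing on $V$. These operators span an $N$-dimensional space $\mathcal R$. The form $\Omega(f\wedge g)$ is non-degenerate on $V$, because its Pfaffian is $Z_c(X)$. Hence no $L_f$ with $f\neq0$ lies in $\mathcal R$. By counting dimensions, $\gamma_1=L_f+R$ for some $f$ and some $R\in\mathcal R$.

We may thus replace $\gamma_1$ by $R$ and move $R$ to the right. The anticommutator of $R$ and $\gamma_v$ is a scalar, and it equals $\langle R\gamma_v\rangle=\langle\gamma_1\gamma_v\rangle$. What we obtain is the expansion of the claimed Pfaffian along its first row, and induction on $m$ completes the proof. \qed

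\section{Two bilinear identities}\label{bil}

Bounded sums of Schur functions are integrals over classical groups \cite{baikrains}. From this point of view the following identities are Christoffel-Darboux formulas of a familiar type, compare \cite{bds}. We give a direct proof.

\begin{lem}\label{bilinear}
For every finite list $Y$ of variables, and for $c\ge0$ and $c\ge2$ respectively,
\begin{multline}\label{b1}
(z-w)(1-zw)\,Z_c(Y,z,w)Z_{c+2}(Y)\\=zZ_c(Y,z)Z_{c+2}(Y,w)-wZ_c(Y,w)Z_{c+2}(Y,z),
\end{multline}
\begin{equation}\label{b2}
Z_c(Y,z)Z_c(Y,w)=Z_c(Y,z,w)Z_c(Y)-zw\,Z_{c-2}(Y,z,w)Z_{c+2}(Y).
\end{equation}
\end{lem}

{\it Proof.} For even $c$ let $E_c$ denote $Z_c$ at $t=0$. We first prove both identities for $E_c$. The formula of D\'esarm\'enien, Proctor and Stembridge \cite{des,proctor,stem} states that
$$
E_c(y_1,\dots,y_p)=\frac{\det_{1\le i,j\le p}\big(y_i^{p-j}(1-y_i^{c+2j})/(1-y_i^2)\big)}{\prod_{i<j}(y_i-y_j)(1-y_iy_j)}.
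$$
Take this determinant for the list $(z,w,Y)$. The Desnanot-Jacobi identity for its first two rows and its first and last column is \eqref{b1}.

Next put $\rho(Y)=E_{c+2}(Y)/E_c(Y)$ and
$$
R_c(Y;z)=\frac{\rho(Y)^{-1}z^{-1}E_{c+2}(Y,z)+\rho(Y)zE_{c-2}(Y,z)}{E_c(Y,z)}-z-z^{-1}.
$$
Multiply \eqref{b2} by $(z-w)(1-zw)$, apply \eqref{b1} to both terms on the right, and divide by $zwE_c(Y,z)E_c(Y,w)$. This shows that \eqref{b2} is equivalent to $R_c(Y;z)=R_c(Y;w)$. For empty $Y$ we have $R_c=0$.

Assume that \eqref{b2} holds for $Y$ and all even $c\ge2$, and let $Y'=(Y,w)$. We solve \eqref{b2} for $E_c(Y,z)$, and its instance with $c+2$ for $E_{c+2}(Y,z)$. Substituting both into \eqref{b1} and dividing by $zwE_c(Y',z)E_{c+2}(Y)$ gives
$$
R_c(Y';z)=\frac{\rho(Y')E_c(Y)}{wE_{c+2}(Y)}+\frac{wE_{c+4}(Y)}{\rho(Y')E_{c+2}(Y)}-w-w^{-1}.
$$
This does not depend on $z$, so \eqref{b2} follows by induction on the length of $Y$.

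It remains to introduce $t$. Every partition is obtained in a unique way by adding a vertical strip to a partition with even parts. It is also obtained in a unique way by removing a vertical strip from such a partition. In both cases the strip has one cell in each odd row. Let $f[Y-u]$ be the image of a symmetric function $f$ under the substitution $p_k\mapsto p_k(Y)-u^k$ of the power sums. Then $s_\nu[Y-u]=\sum(-u)^{|\nu/\lambda|}s_\lambda(Y)$, summed over vertical strips $\nu/\lambda$. Together with Pieri's rule this gives, for even $c$,
\begin{equation}\label{transfer}
Z_{c+1}(Y)=E_c(Y)\prod_{y\in Y}(1+ty),\qquad Z_c(Y)=E_c[Y-u]\big|_{u=-t}.
\end{equation}
The first relation settles the odd case. The identities for $E_c$ hold for any number of variables, so they are identities of symmetric functions in each degree. We may therefore replace $Y$ by $Y-u$, which settles the even case. \qed

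\section{Computing the entries of the Pfaffian}\label{entries}

{\it Proof of Theorem~\ref{main}.} By Lemmas~\ref{expect} and \ref{wick}, formula \eqref{pf} follows once we have computed the brackets of two operators. We treat the $x_j$ as indeterminates and abbreviate $Z=Z_c(X)$ and $\Pi(z)=\prod_j(z-x_j)$.

(1) By \eqref{omega} and \eqref{b1},
\begin{multline}\label{pp}
\frac{\langle\psi(z)\psi(w)\rangle}{\Pi(z)\Pi(w)}=(z-w)\frac{Z_{c-2}(X,z,w)}{Z}\\
=\frac{Z_c(X,z)\,wZ_{c-2}(X,w)-zZ_{c-2}(X,z)\,Z_c(X,w)}{(zw-1)Z^2}.
\end{multline}
We expand $1/(zw-1)=\sum_{s\ge1}(zw)^{-s}$ and extract coefficients as in \eqref{ops}. This gives the entries with $u$ and $v$ odd.

(2) The operator $\psi(z)\psi^*_{r,l}$ replaces one factor $e(x_j)$ of $\Delta(X)\mathbf v$ by $e(z)$ and multiplies by $x_j^l\prod_{p\le r}(x_j-x_p)$. This multiplier vanishes for $j\le r$. Thus \eqref{omega} implies
$$
\langle\psi(z)\psi^*_{r,l}\rangle=\sum_{j>r}\frac{x_j^l}{d_{r,j}}\,\frac{\Pi(z)}{z-x_j}\,\frac{Z_c(X_j,z)}{Z}.
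$$
By \eqref{b2} with $Y=X_j$ and $w=x_j$,
\begin{equation}\label{swap}
Z_c(X_j,z)\,Z=Z_c(X,z)Z_c(X_j)-zx_jZ_{c-2}(X,z)Z_{c+2}(X_j).
\end{equation}
Expanding $1/(z-x_j)=\sum_{s\ge1}x_j^{s-1}z^{-s}$, we obtain the entries with $u$ odd and $v$ even. This computation is valid for any two sites. Hence the entries with $u$ even and $v$ odd follow from \eqref{anti}, whose right-hand side is $H_{u,v}$.

(3) Two contractions remove two factors $e(x_i)$ and $e(x_j)$. Let $X_{ij}$ be $X$ without $x_i$ and $x_j$. Using \eqref{omega} once more, we find
$$
\langle\psi^*_{r,l}\psi^*_{r',l'}\rangle=\sum_{\substack{i>r,\ j>r'\\ i\ne j}}\frac{x_i^l\,x_j^{l'}}{d_{r,i}\,d_{r',j}}\,(x_i-x_j)\frac{Z_{c+2}(X_{ij})}{Z}.
$$
By \eqref{b1} with $Y=X_{ij}$,
$$
(x_i-x_j)\frac{Z_{c+2}(X_{ij})}{Z}=\frac{x_iZ_{c+2}(X_i)Z_c(X_j)-Z_c(X_i)\,x_jZ_{c+2}(X_j)}{(1-x_ix_j)Z^2}.
$$
The right-hand side vanishes for $i=j$, so the restriction $i\ne j$ can be dropped. Expanding $1/(1-x_ix_j)=\sum_{s\ge1}(x_ix_j)^{s-1}$ gives the entries with $u$ and $v$ even. This proves \eqref{pf}.

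\medskip

Now let $x_j=q^j$. Formula \eqref{fischer} with $n+1$ in place of $n$ says that $Z_c(X,z)=B_n(c)F_c(z)$ for $t=1$. For even $c$ we deduce from this, \eqref{transfer} and \eqref{kratt} that
$$
E_c(X)=\varepsilon_c,\qquad E_c(X,z)=\varepsilon_c\frac{F_{c+1}(z)}{1+z},\qquad E_c[X-u]=\varepsilon_cK_c(-u).
$$
The choice $u=q^j$ cancels the variable $x_j$, so $E_c(X_j)=\varepsilon_cK_c(-q^j)$. The first relation in \eqref{transfer} now gives the formulas for odd $c$.

To obtain \eqref{even1}, apply \eqref{b2} for $E_c$ with $Y=X-u$ and $w=u$. To obtain \eqref{even2}, apply \eqref{b1} for $E_{c-2}$ with $Y=X_j-u$, $z=u$ and $w=x_j$. In both cases set $u=-t$ afterwards. \qed

\section{Prescribing an arbitrary part or an arbitrary row}\label{special}

For $t=1$ the parity of $c$ plays no role. Indeed, Macdonald's formula \cite[I.5, Ex.~16]{macdonald}
$$
\sum_{\lambda_1\le c}s_\lambda(y_1,\dots,y_p)=\frac{\det(y_i^{j-1}-y_i^{c+2p-j})}{\det(y_i^{j-1}-y_i^{2p-j})}
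$$
shows that $Z_c(X_j)$ is then a polynomial in $q^c$. So \eqref{oddc} extends from odd $c$ to all $c\ge1$. Moreover $B_n(c+2)/B_n(c)=[c+n+2]_n/[c+1]_n$. Hence, for $t=1$ and $0\le k\le c$, the coefficients of $z^k$ in $Z_c(X,z)/Z_c(X)$ and $zZ_{c-2}(X,z)/Z_c(X)$ are
\begin{equation}\label{coefs}
\frac{[k+1]_n[c-k+1]_n}{[1]_n[c+1]_n}\qquad\text{and}\qquad\frac{[k]_n[c-k]_n}{[1]_n[c+n]_n}.
\end{equation}

Fischer \cite[Remark 1]{f1} observed that for $q=1$ her formula also counts the $\pi$ with $k$ parts equal to any given $i$, and that this fails for general $q$. It turns out that all $2n-2$ factors of \eqref{fischer} that depend on $k$ persist, and that only one new factor appears.

\begin{cor}
Let $c\ge2$, $1\le i\le n$ and $0\le k\le c$. The sum of $q^{|\pi|}$ over the $\pi\in\SP(n,c)$ with $k$ parts equal to $i$ is
\begin{multline*}
B_n(c)\frac{q^{ik}[k+1]_{n-1}[c-k+1]_{n-1}}{(1+q^i)[1]_n[c+1]_n}\\
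\times\Big(K_{c-1}(-q^i)[k+n][c-k+n]-q^iK_{c+1}(-q^i)\frac{[c+2n]_2}{[c+n]_2}[k][c-k]\Big).
\end{multline*}
\end{cor}

{\it Proof.} The sum is $q^{ik}\co{z^k}Z_c(X_i,z)$ at $t=1$. Insert \eqref{oddc} and \eqref{coefs} into \eqref{swap}. \qed

\medskip

Next we fix a whole row. The generating function of the $\pi$ with $\lambda^{(r)}=\mu$ is $s_\mu(q^{r+1},\dots,q^n)$ times the sum below. This sum is the function $F_q(r,n,c;\cdot)$ of \cite{f1}, which was evaluated there for $r=n-1$.

\begin{cor}
Let $r\ge1$, let $m\ge2$ be even, and let $c\ge\mu_1\ge\dots\ge\mu_m\ge0$. Put $C=c+m$ and $g(k)=[k+1]_{r-1}[C-k+1]_{r-1}$. Then
$$
\sum_{\lambda_1\le c}s_{\lambda/\mu}(q,\dots,q^r)=B_r(C)\Pf_{1\le i<j\le m}Q(\mu_i+m-i,\,\mu_j+m-j),
$$
where
$$
Q(k,l)=\frac{[k-l]}{[1]_{r-1}[1]_r[C+1]_{2r-1}}\sum_{s=0}^lq^{l-s}[C-k-l+2s]\,g(k-s)g(l-s).
$$
\end{cor}

{\it Proof.} We work with $(r,C)$ in place of $(n,c)$. By \eqref{omega} and Lemma~\ref{wick},
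$$
\Delta(z_1,\dots,z_m)\frac{Z_c(X,z_1,\dots,z_m)}{Z_C(X)}=\Pf_{i<j}\frac{\langle\psi(z_i)\psi(z_j)\rangle}{\Pi(z_i)\Pi(z_j)}.
$$
For $t=1$ the coefficient of $\prod_iz_i^{\mu_i+m-i}$ on the left is our sum divided by $B_r(C)$. On the right we use \eqref{pp}, this time expanded in increasing powers of $zw$. By \eqref{coefs} and the identity
$$
[k][C-k][l+r][C-l+r]-[k+r][C-k+r][l][C-l]=q^l[k-l][C-k-l][r][C+r],
$$
the coefficient of $z^kw^l$ in \eqref{pp} is $Q(k,l)$ for $k>l$. \qed

\medskip

Both proofs apply to general $t$, with \eqref{oddc}--\eqref{even2} in place of \eqref{coefs}.

\section{Extension of the product formula to $q$-Racah weights}\label{racah}

We centre the rows of the pattern by setting $y_{r,i}=\lambda_i^{(r)}-i+(n-r+1)/2$, and we define
$$
\operatorname{wt}(\pi)=q^{|\pi|}\prod_{r=0}^{n-1}\prod_{i=1}^{n-r}(1-\kappa q^{-2y_{r,i}}),\qquad
W_n(u)=\prod_{1\le i\le j\le n}(1-uq^{2i-j-1}).
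$$
For the full hexagon such weights were introduced by Borodin, Gorin and Rains \cite{bgr}.

\begin{theo}\label{kappa}
For $0\le k\le c$, the sum of $\operatorname{wt}(\pi)$ over the $\pi\in\SP(n,c)$ with $k$ parts equal to $n$ is the product of \eqref{fischer} and
$$
(1-\kappa q^{-2k})\,W_{n-2}(\kappa q^{-c})\prod_{s=1}^{n-1}(1-\kappa q^{s-k})(1-\kappa q^{-c-s-k}).
$$
The sum over all of $\SP(n,c)$ is $B_n(c)W_n(\kappa q^{-c})$.
\end{theo}

This may be a degenerate case of Rains' elliptic Littlewood identities \cite{rains}; we have not checked this. Our proof follows Fischer's idea of bounding a degree and then finding enough zeros.

\medskip

{\it Proof.} The case $n=1$ is immediate, so let $n\ge2$. Put $\omega(y)=q^y-\kappa q^{-y}$ and $\sigma(y)=q^y+\kappa q^{-y}$. Then $\operatorname{wt}(\pi)=\prod\omega(y_{r,i})$. The row with $j$ entries lies in $I_j=\{-\frac{j-1}2,-\frac{j-1}2+1,\dots,c+\frac{j-1}2\}$, and consecutive rows interlace strictly.

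In this proof, polynomials and degrees refer to the variable $\sigma(y)$. If $g$ has degree $d+1$, then $g(y+\frac12)+g(y-\frac12)$ is a polynomial of degree $d+1$, and $(g(y+\frac12)-g(y-\frac12))/\omega(y)$ is one of degree exactly $d$. This is because both are invariant under $q^y\mapsto\kappa q^{-y}$. For a function $f$ on $I_j$ we define $Jf$ on $I_{j+1}$ by $Jf(y)=\sum_{y'<y}\omega(y')f(y')$. Thus $J$ raises the degree of a polynomial by exactly one.

(1) Multiply $\det(f_a(y_b'))_{a,b\le j}$ by $\prod_b\omega(y'_b)$ and sum over all rows $y'$ interlacing a row $y$ with $j+1$ entries. The result is the determinant of the functions $Jf_1,\dots,Jf_j,1$ at the points of $y$. Let $\delta_k$ be the indicator function of $k\in I_1$. Up to a factor independent of $k$, the sum $G(k)$ in the theorem is therefore the value at $f=J^{n-1}\delta_k$ of the linear form
$$
f\mapsto\sum_{y_1>\dots>y_n}\det\big(f,\sigma^{n-2},\dots,\sigma,1\big)(y_1,\dots,y_n)\prod_b\omega(y_b).
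$$
Write this form as $\sum_{y\in I_n}\omega(y)p_0(y)f(y)$. Clearly $p_0$ is orthogonal, with respect to $\omega$, to the polynomials of degree at most $n-2$.

By the minor summation formula \cite{stem2}, a sum $\sum_{y_1>\dots>y_n}\det(f_a(y_b))$ is the Pfaffian of the quantities $\sum_{y,y'}\sgn(y-y')f_a(y)f_b(y')$, bordered by the $\sum_yf_a(y)$ if $n$ is odd. Expanding along the row of $f$, we see that $p_0$ is a linear combination of $1$ and the functions $\sum_{y'}\sgn(y-y')\omega(y')\sigma(y')^d$ with $d\le n-2$. Up to an additive constant, such a function equals $g(y+\frac12)+g(y-\frac12)$ with $g=J\sigma^d$. So $p_0$ is a polynomial of degree at most $n-1$.

(2) Define $p_{m+1}$ on $I_{n-m-1}$ by $p_{m+1}(y')=\sum_{y\in I_{n-m},\,y>y'}\omega(y)p_m(y)$. This operation is adjoint to $J$, so $G(k)$ is proportional to $\omega(k)p_{n-1}(k)$. We claim for $m\le n-1$ that
\begin{itemize}
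\item $p_m$ is given by a polynomial of degree at most $n-1+m$;
\item $p_m$ is orthogonal on $I_{n-m}$ to the polynomials of degree at most $n-2-m$;
\item the polynomial vanishes at the $m$ points that follow $I_{n-m}$ on either side.
\end{itemize}
Assume this for some $m\le n-2$. Then $p_{m+1}$ is given by the polynomial with
$$
p_{m+1}(y-\tfrac12)-p_{m+1}(y+\tfrac12)=\omega(y)p_m(y)
$$
that vanishes at $\max I_{n-m}+\frac12$. It also vanishes at $\min I_{n-m}-\frac12$, since $p_m$ is orthogonal to $1$. The zeros of $p_m$ give $m$ further zeros on each side, and the orthogonality follows by adjointness. This proves the claim.

Hence $p_{n-1}(k)$ is proportional to $\prod_{s=1}^{n-1}(\sigma(k)-\sigma(-s))(\sigma(c+s)-\sigma(k))$. Since $\sigma(a)-\sigma(b)=(q^a-q^b)(1-\kappa q^{-a-b})$, the first assertion holds with some factor $\Gamma(\kappa)$, independent of $k$, in place of $B_{n-1}(c)W_{n-2}(\kappa q^{-c})$.

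(3) Let $S(\kappa)$ be the total weight of $\SP(n-1,c)$. If $k=0$, the last entry of every row of the pattern is $0$. If $k=c$, the first entry of every row is $c$. Deleting these entries gives
$$
G(0)=S(\kappa/q)\prod_{j=0}^{n-1}(1-\kappa q^j),\qquad
G(c)=q^{cn}S(\kappa q)\prod_{j=0}^{n-1}(1-\kappa q^{-2c-j}).
$$
Comparing with (2), we get $S(\kappa q^{\pm1})=\Gamma(\kappa)\prod_{s=1}^{n-1}(1-\kappa q^{-c\pm s})$. On the other hand $W_{n-1}(uq^{\pm1})=W_{n-2}(u)\prod_{s=1}^{n-1}(1-uq^{\pm s})$. So the rational function $S(\kappa)/W_{n-1}(\kappa q^{-c})$ is invariant under $\kappa\mapsto q^2\kappa$. It is therefore constant, and equal to $S(0)=B_{n-1}(c)$. This determines $\Gamma$ and $S$ for every $n$, and both assertions follow. \qed

\section{The limit at the free boundary}\label{limit}

We finally let $q=t=1$ and choose $\pi\in\SP(n,c)$ uniformly at random. Panova \cite{panova} proved that the limit shape is that of the full hexagon, and she found the local limit near the top of the pattern. We consider the opposite side. Limiting kernels of the same kind occur in the unbounded model of \cite{bbnv}.

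Let $N=n+c\to\infty$, and let $l_0$ be an integer depending on $N$, such that
$$
n/N\to\alpha>0,\qquad 2l_0/N-1\to\xi,\qquad\alpha^2+\xi^2<1.
$$
Define $\theta\in(0,\pi)$ by $\sin(\theta/2)=\alpha/\sqrt{1-\xi^2}$. With $z=e^{\mathrm i\varphi}$ we write $\int_+$ for $\frac1{2\pi}\int_{-\theta}^{\theta}d\varphi$ and $\int_-$ for $\frac1{2\pi}\int_\theta^{2\pi-\theta}d\varphi$.

\begin{theo}\label{local}
Fix distinct pairs of integers $(r_i,l_i)$ with $0\le r_1\le\dots\le r_m$, and put $g_i(z)=z^{l_i}(z-1)^{r_i}$. The probability that $\pi$ occupies all sites $(r_i,l_0+l_i)$ converges to $\Pf_{1\le u<v\le2m}M_{u,v}$, where
\begin{align*}
M_{2i-1,2j}&=\int_+\frac{g_j(z)}{g_i(z)},&
M_{2i-1,2j-1}&=\int_-\frac{z+1}{z-1}\,\frac1{g_i(1/z)g_j(z)},\\
M_{2i,2j-1}&=\int_-\frac{g_i(z)}{g_j(z)},&
M_{2i,2j}&=\int_+\frac{z-1}{z+1}\,g_i(z)g_j(1/z).
\end{align*}
\end{theo}

We use the discrete Chebyshev polynomials \cite[\S2.8]{szego}, \cite[\S9.5]{kls}. Let $\tau_d(k)$ be $d!$ times the $d$-th forward difference of $\binom kd\binom{k-N}d$. These polynomials are orthogonal on $\{0,\dots,N-1\}$, with
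$$
\|\tau_d\|^2=\frac N{2d+1}\prod_{j=1}^d(N^2-j^2),\qquad\tau_d(N-1-k)=(-1)^d\tau_d(k).
$$
Put $p_d=\tau_d/\|\tau_d\|$, $w(k)=k(N-k)$ and $A_d=d\sqrt{(1-d^2/N^2)/(4d^2-1)}$. Then
\begin{gather}
\frac{2k-N+1}N\,p_d(k)=A_{d+1}p_{d+1}(k)+A_dp_{d-1}(k),\label{rec}\\
w(k)\big(p_d(k)-p_d(k-1)\big)-w(k+1)\big(p_d(k+1)-p_d(k)\big)=d(d+1)p_d(k).\label{diff}
\end{gather}
For $x_j=1$, the space $V$ from the proof of Lemma~\ref{wick} consists of the polynomials of degree less than $n$. Let $P(l,k)=\sum_{d<n}p_d(l)p_d(k)$ be the orthogonal projection onto $V$. We abbreviate
$$
\psi_k=\psi_{0,k},\quad\psi_k^*=\psi^*_{0,k},\quad S(l,k)=\langle\psi_k\psi_l^*\rangle,\quad D(k,l)=\langle\psi_k^*\psi_l^*\rangle.
$$
Checking the four possibilities for the factors $e_k$ and $e_{k+1}$ shows that
\begin{equation}\label{reflect}
\Omega(\psi_{k+1}-\psi_k)=\Omega(\psi_k^*+\psi_{k+1}^*),\qquad0\le k\le N-2.
\end{equation}
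The next lemma says that $S$ is a rank one perturbation of $P$. This phenomenon is known from random matrix theory, compare \cite{nf}.

\begin{lem}\label{rankone}
We have $S(l,k)=P(l,k)-G(l)p_n(k)$, where $G$ is a polynomial of degree at most $n-2$. For fixed $l$, the value $G(l_0+l)$ stays bounded as $N\to\infty$.
\end{lem}

{\it Proof.} For a polynomial $f$ let $\tilde f$ be the polynomial with $\tilde f(k)+\tilde f(k+1)=f(k)$. Fix $l$ and put $f(k)=S(l,k)$. Recall which operators annihilate $\mathbf v$. They show that $D(\cdot,l)\in V$, and that $\sum_kf(k)p_d(k)=p_d(l)$ for $d<n$. By \eqref{reflect},
\begin{equation}\label{SD}
S(l,k+1)-S(l,k)=D(k,l)+D(k+1,l).
\end{equation}
So $f$ is a polynomial of degree at most $n$, and $f=P(l,\cdot)-G(l)p_n$ for some number $G(l)$. Moreover $2\tilde f(k)=f(k)-D(k,l)$ and $2\tilde f(k+1)=f(k)+D(k,l)$.

On each basis element of degree $n-1$, the form $\Omega(\psi_{N-1}+\psi^*_{N-1})$ takes the value $1$ and $\Omega(\psi_0-\psi_0^*)$ takes the value $(-1)^{n-1}$. Hence $\tilde f(N)+(-1)^n\tilde f(0)=0$. Since $\tilde p_d(0)=(-1)^d\tilde p_d(N)$, this means that
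$$
G(l)=\sum_{d<n,\ d\equiv n\ (2)}\frac{L_d}{L_n}p_d(l),\qquad L_d=2\tilde p_d(N),
$$
provided that $L_n\ne0$.

If $N+d$ is odd, then $2\tilde\tau_d(N)=(-1)^d\sum_{k<N}(-1)^k\tau_d(k)$. Summing by parts $d$ times, we obtain
$$
2\tilde\tau_d(N)=2^dd!\sum_{k=0}^{N-1-d}(-1)^k\binom{k+d}d\binom{N-1-k}d=2^dd!\binom{(N-1+d)/2}d,
$$
because the sum is a coefficient of $(1-u^2)^{-d-1}$. The outer expressions are polynomials in $N$, so they agree for all $N$. Thus $L_d>0$ and
$$
\frac{L_{d+2}^2}{L_d^2}=\frac{(2d+5)(N^2-(d+1)^2)}{(2d+1)(N^2-(d+2)^2)}>1.
$$

Now evaluate all $p_d$ at $k=l_0+l$, and put $\eta=(2k-N+1)/N$. Applying \eqref{rec} twice gives, for $2\le d\le n-2$,
$$
(\Lambda_d-\eta^2)p_d=\Phi_{d-2}-\Phi_d,
$$
where $\Phi_d=A_{d+1}A_{d+2}(p_{d+2}-p_d)$ and $\Lambda_d=A_{d-1}A_d+A_d^2+A_{d+1}^2+A_{d+1}A_{d+2}$. The $A_d$ decrease. Hence $|\Phi_d|\le1$, the $\Lambda_d$ decrease, and $\Lambda_d-\eta^2\ge4A_n^2-\eta^2$, which tends to $1-\alpha^2-\xi^2>0$. For large $N$ the numbers $L_d/(L_n(\Lambda_d-\eta^2))$ with $d\equiv n \pmod 2$ are therefore positive, increasing and uniformly bounded. Summation by parts bounds the terms of $G$ with $d\ge2$, and the remaining term has absolute value at most $1$. \qed

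\medskip

{\it Proof of Theorem~\ref{local}.} By Lemmas~\ref{expect} and \ref{wick} it suffices to find the limits of the brackets of two operators. Put $(\Sigma f)(k)=\sum_{k<j<N}f(j)$. By \eqref{ops}, $\psi_{r,k}$ arises from $\psi_k$ by applying $\Sigma^r$ to the index, and $\psi^*_{r,k}$ is the $r$-th forward difference of $\psi_k^*$.

(1) We use the spectral argument of Borodin and Olshanski \cite{bo}; see also \cite{gorin}. Divide the operator on the left of \eqref{diff} by $N^2$, shift the index by $l_0$, and extend by zero to $\ell^2(\mathbb Z)$. These tridiagonal self-adjoint operators are uniformly bounded. They converge strongly to the convolution operator with symbol $(1-\xi^2)\sin^2(\varphi/2)$, which has no eigenvalues. Hence their spectral projections for the eigenvalues below $n^2/N^2$ converge strongly \cite[Theorem VIII.24]{rs}, and
$$
P(l_0+l,l_0+k)\to\int_+z^{k-l}.
$$
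The same holds with $n\pm1$ in place of $n$, so $p_n$ and $p_{n-1}$ tend to $0$ at $l_0+k$. By Lemma~\ref{rankone}, $S$ has the same limit as $P$. Now \eqref{SD} and $D(l,l)=0$ imply
$$
D(l_0+k,l_0+l)\to\int_+\frac{z-1}{z+1}\,z^{k-l}.
$$
Taking differences gives $M_{2i,2j}$.

(2) By \eqref{diff} we have $(\Sigma p_d)(k)=w(k+1)(p_d(k+1)-p_d(k))/(d(d+1))$ for $d\ge1$. Summation by parts shows that these functions are orthogonal for the weight $1/w(k+1)$ on $\{0,\dots,N-2\}$, with squared norms $1/(d(d+1))$. Recall that $w\le N^2/4$. So if $f$ is orthogonal to the polynomials of degree less than $d$, then
\begin{equation}\label{poincare}
\|\Sigma f\|\le\frac N{2d}\|f\|.
\end{equation}
Furthermore $\Sigma f$ is then orthogonal to the polynomials of degree less than $d-1$.

Let $F$ be a bounded function on the arc of $\int_-$. Call a sequence of vectors $f$, indexed by $N$, \emph{regular with symbol $F$} if
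\begin{itemize}
\item $\|f\|$ is bounded;
\item $f$ is orthogonal to the polynomials of degree less than $n-O(1)$;
\item $f(l_0+k)\to\int_-z^kF(z)$ for every $k$.
\end{itemize}
In this case $\Sigma f$ is regular with symbol $F/(z^{-1}-1)$. Indeed, by \eqref{poincare} every subsequential limit of $(\Sigma f)(l_0+\cdot)$ lies in $\ell^2(\mathbb Z)$, and an element of $\ell^2(\mathbb Z)$ is determined by its differences.

(3) We have $\langle\psi_l^*\psi_k\rangle=(1-P)(l,k)+G(l)p_n(k)$. Thus $k\mapsto\langle\psi^*_{l_0+l}\psi_k\rangle$ is regular with symbol $z^{-l}$. Applying $\Sigma^r$ and then replacing $z$ by $1/z$ in the integral gives
$$
\langle\psi^*_{l_0+l}\psi_{r,l_0+k}\rangle\to\int_-z^{l-k}(z-1)^{-r}.
$$
Differences with respect to $l$ yield $M_{2i,2j-1}$. For $r_i\le r_j$, the anticommutator \eqref{anti} of $\psi^*_{r_j,l_0+l_j}$ and $\psi_{r_i,l_0+l_i}$ is $(\int_++\int_-)\,g_j/g_i$. This yields $M_{2i-1,2j}$.

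(4) Let $\gamma=\psi_{r_j,l_0+l_j}$ and $f(k)=\langle\psi_k\gamma\rangle$. Then $f$ is orthogonal to $V$, because multiplication by an element of $V$ anticommutes with $\gamma$ and annihilates $\mathbf v$. By (3),
$$
\langle\psi_k^*\gamma\rangle=u(k)+G(k)\,(\Sigma^{r_j}p_n)(l_0+l_j),
$$
where $u$ is the row of the matrix $\Sigma^{r_j}(1-P)$ with index $l_0+l_j$. This row is orthogonal to $V$, and it has bounded norm by \eqref{poincare}. The second summand tends to $0$ near $l_0$, since $p_n$ is regular with symbol $0$. So $u$ is regular with symbol $1/g_j$.

The vector $f_0=-2\Sigma u-u$ satisfies $f_0(k+1)-f_0(k)=u(k)+u(k+1)$. Since $\deg G\le n-2$, equation \eqref{reflect} shows that $f-f_0\in V$. Hence $f=(1-P)f_0$, and this differs from $f_0$ by a bounded multiple of $p_{n-1}$. Consequently $f$ is regular with symbol
$$
\Big(\frac{-2}{z^{-1}-1}-1\Big)\frac1{g_j(z)}=\frac{z+1}{z-1}\,\frac1{g_j(z)}.
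$$
Applying $\Sigma^{r_i}$ and evaluating at $l_0+l_i$ gives $M_{2i-1,2j-1}$. \qed

\end{document}
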